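\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{thmMain}{Theorem \ref{thm.main}}
\newtheorem*{thmAC}{Theorem \ref{thm.ac}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\lb}{\bar\lambda}
\newcommand{\eps}{\varepsilon}
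\numberwithin{equation}{section}

\begin{document}

\title[Minimality in Lagrangian Families]{Lagrangian Families of Interval Exchange Transformations with a Positive Measure Set of Minimal Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the lengths of an interval exchange transformation are confined to a rational subspace on which the intersection form vanishes. Then its Sah--Arnoux--Fathi invariant is zero. I.~Dynnikov and A.~Skripchenko conjectured that the minimal maps have measure zero in every such family, as they do for exchanges with flips and for the Arnoux--Rauzy family. We disprove this conjecture. In the principal stratum of genus four, most maps in most rational Lagrangian families are minimal and uniquely ergodic. The proof uses the fact that the positive Kontsevich--Zorich exponents of this stratum sum to a number between $2$ and $8/3$. Its main step shows that a Lagrangian subspace formed from Oseledets directions has an absolutely continuous distribution.
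\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

An interval exchange transformation (IET) is given by a permutation $\pi$ and a vector of lengths $\lambda$. For irreducible $\pi$, almost every $\lambda$ gives a map that is minimal (Keane \cite{Kea}) and uniquely ergodic (Masur \cite{Mas}, Veech \cite{Ve82}). The space of lengths carries an antisymmetric form $\Omega_\pi$, and exceptional behavior is tied to its isotropic subspaces. The invariant measures of a minimal IET span such a subspace, which gives Veech's bound on the number of ergodic measures \cite{Ve78}. In \cite{Fic}, Fickenscher shows that the bound is attained in every Rauzy Class. He also finds in every class a self-inverse permutation, and shows that its vertical cycles span a rational Lagrangian subspace.

From another direction, several problems lead to IETs whose lengths are restricted to a rational subspace $U$. Dynnikov and Skripchenko \cite{DS} call the restrictions \term{rich} if $U$ is isotropic and \term{poor} otherwise. In the poor case they show that a minimal uniquely ergodic map is stably minimal, and that almost every nearby map in $U$ is uniquely ergodic. The latter result is due to Weiss (compare \cite{MW}).

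In the rich case every map in the family has zero Sah--Arnoux--Fathi invariant. Minimal maps of this kind exist \cite{AY}, but in the classical families they are rare. Almost every exchange with flips has a periodic orbit (Nogueira \cite{Nog}). The minimal maps in the Arnoux--Rauzy family lie in the Rauzy gasket, whose dimension is less than two (Avila, Hubert and Skripchenko \cite{AHS}). Novikov's problem on plane sections of triply periodic surfaces and interval translation maps also lead to rich families \cite{DS}. In \cite[Section 4]{DS} a negative answer is conjectured to each of two questions:
\begin{enumerate}
\item Can minimality be stable in a rich family?
\item Can minimality have positive probability in a rich family?
\end{enumerate}
We show that the answer to the second question is yes. For a Lagrangian subspace $V$ of absolute cohomology, let $\Delta_V$ be the polytope of normalized length vectors whose class lies in $V$.

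\begin{thmMain}
Let $\pi$ be a permutation on $13$ letters whose suspensions lie in $\mathcal H(1,1,1,1,1,1)$, and let $\delta>0$. Consider the rational Lagrangians $V$ of height at most $Q$ with $\Delta_V\ne\emptyset$. For a proportion of them that tends to $1$ as $Q\to\infty$, the set
$$\{\lambda\in\Delta_V:(\pi,\lambda)\text{ is minimal and uniquely ergodic}\}$$
occupies at least $1-\delta$ of the volume of $\Delta_V$.
\end{thmMain}

The first question is not addressed here, and the proof does not name a particular $V$.

The reason for the theorem is as follows. Rauzy induction moves $V$ together with $\lambda$. A connection that persists throughout an open part of $\Delta_V$ eventually produces a short integer vector in $V$, and this should be unlikely while the height of $V$ is large. Let $1=\theta_1>\dots>\theta_4>0$ be the Kontsevich--Zorich exponents, with sum $\Lambda$. Since $V$ contains the most contracted direction, its height should grow at the rate
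$$-1+\theta_2+\theta_3+\theta_4=\Lambda-2 .$$
This number is positive in our stratum. The difficulty is that $\Delta_V$ has codimension four, so the ergodic theorem says nothing about its points.

In Section \ref{sec.ac} we study the Lagrangian $\bV$ spanned by the Oseledets directions of exponents $\theta_2,\theta_3,\theta_4$ and $-1$.

\begin{thmAC}
The distribution of $(\lambda,\bV)$ is absolutely continuous on the manifold of pairs $(\lambda,V)$ with $\lambda\in\Delta_V$.
\end{thmAC}

This implies that induction concentrates rational Lagrangians at a subexponential rate. In Section \ref{sec.regular} we show that all but an exponentially small proportion of them behave typically for a time comparable to the logarithm of their height. In Section \ref{sec.main} we apply these two facts on longer and longer time intervals.

Several ideas are borrowed. Theorem \ref{thm.ac} rests on the converse of Rademacher's theorem \cite{AM,DR,DMMPR}, on the connectedness of isoperiodic sets \cite{CDF}, and on an entropy inequality of the type proved by Ledrappier \cite{Led}. The principle that excess entropy should lead to absolute continuity is familiar from Tsujii's work \cite{Tsu}. Following a distribution on arithmetic objects through successive ranges of size is in the spirit of Tao's work on the Collatz map \cite{Tao}.

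The rest of this section fixes notation and collects background. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Lagrangian Families}\label{sec.families}

Fix $\pi$ as in Theorem \ref{thm.main}, on an alphabet $\AAA$. Let $|\lambda|=\sum_\alpha\lambda_\alpha$ and $\Delta_\AAA=\{\lambda\in\RR_+^\AAA:|\lambda|=1\}$. The space $\RR^\AAA$ is the relative cohomology of a suspension. The kernel $N$ of $\Omega_\pi$ has dimension $5$, and $H=\RR^\AAA/N$ is the absolute cohomology, with its symplectic form $\langle\cdot,\cdot\rangle$ and lattice $H_\ZZ$. We write $\lb$ for the class of $\lambda$ in $H$, and $\perp$ for the symplectic complement. A symplectic basis of $H_\ZZ$ identifies $H$ with $\mathbb C^4$ and gives it a Euclidean structure.

Let $\LG$ be the $10$-dimensional manifold of Lagrangian subspaces of $H$, with its $U(4)$-invariant probability measure $dV$. The preimage $\tilde V\subset\RR^\AAA$ of $V\in\LG$ is isotropic and has dimension $9$. We put $\Delta_V=\Delta_\AAA\cap\tilde V$.

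\begin{defn}
The \term{height} $Q(V)$ of a rational $V\in\LG$ is the covolume of $V\cap H_\ZZ$ in $V$.
\end{defn}

For $A\in\Sp(H)$, let $q(A,V)$ be the factor by which $A$ multiplies volume on $V$. The Jacobian of $A$ on $\LG$ is $q(A,V)^{-5}$. (In a symplectic space of dimension $2g$ the exponent is $-g-1$.) If $A\in\Sp(H_\ZZ)$ and $V$ is rational, then $Q(AV)=q(A,V)Q(V)$.

\begin{lem}\label{lem.count}
There is $c_0>0$ such that, for large $Q$ and $Q^{-c_0}\le\rho\le1$, every ball of radius $\rho$ in $\LG$ contains between $cQ^5\rho^{10}$ and $CQ^5\rho^{10}$ rational Lagrangians of height at most $Q$.
\end{lem}

Finer results of this kind are known; see \cite{Pfi}.

\begin{proof}
The total number of height at most $Q$ is $\asymp Q^5$ \cite{FMT}. Cover $\LG$ by finitely many $\Sp(H_\ZZ)$-translates of the set of graphs of bounded symmetric $4\times4$ matrices $S$. In these charts the height is comparable to
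$$\nu(S)=[\ZZ^4:\{x\in\ZZ^4:Sx\in\ZZ^4\}].$$
So the torus $\mathrm{Sym}_4(\RR)/\mathrm{Sym}_4(\ZZ)$ has $\asymp Q^5$ points with $\nu\le Q$. They form a union of orbits of the action $S\mapsto gSg^t$ of $\mathrm{SL}_4(\ZZ)$, which is strongly irreducible and proximal. By \cite[Theorem A]{BFLM}, the uniform measure on the orbit of a point of order $r$ has Fourier coefficients $O(|a|r^{-c})$ at frequencies $a\neq0$. At most $Q^3$ points have order less than $Q^{1/4}$. The Erd\H os--Tur\'an--Koksma inequality, applied to the remaining orbits, gives the result.
\end{proof}

\subsection{The Return Map}\label{sec.return}

As in \cite{Fic}, a Rauzy Path $\gamma$ has a matrix $\Theta_\gamma$ with $\lambda=\Theta_\gamma\lambda'$, and a hat denotes the projective action. The matrix of a loop at $\pi$ preserves $\Omega_\pi$. It acts on $N$ with determinant $\pm1$ and on $H$ as an element of $\Sp(H_\ZZ)$. We use the same letter for its action on $H$. For these matrices $\|\cdot\|$ is the $\ell^1$ operator norm on $\RR^\AAA$.

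\begin{thm}[Avila, Gou\"ezel and Yoccoz {\cite[Section 4]{AGY}}]\label{thm.AGY}
There is a loop $\gamma_*$ at $\pi$ with positive matrix such that the first return map $R$ of normalized Rauzy induction to $\Delta=\hat\Theta_{\gamma_*}\Delta_\AAA$ has the following properties.
\begin{enumerate}
\item There is a countable set $\mathfrak B$ of matrices of loops such that the simplices $\hat B\Delta$, $B\in\mathfrak B$, partition $\Delta$ up to a null set, and $R=\hat B^{-1}$ on $\hat B\Delta$.
\item $R$ is a uniformly expanding Markov map.
\item $\sum_B\Leb(\hat B\Delta)\|B\|^\sigma<\infty$ for some $\sigma>0$.
\end{enumerate}
\end{thm}

Hence $R$ preserves a probability measure $\PP$ with density bounded above and below, and its transfer operator has a spectral gap on Lipschitz functions. We also write $\PP$ for the natural extension.

Let $\lambda_j=R^j\lambda$. The \term{letters} of $\lambda$ are the matrices $B_j$ with $\lambda_j\in\hat B_j\Delta$, and the \term{past} is $(B_j)_{j<0}$. A \term{word} $W$ is a finite sequence of letters, and also denotes their product. Put
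$$A_n=(B_0\cdots B_{n-1})^{-1}\in\Sp(H).$$

Let $\Delta_\infty$ be the set of $\lambda\in\Delta$ for which all $\lambda_j$, $j\geq 0$, are defined. For these $\lambda$ the Rauzy Path is infinite and contains $\gamma_*$ infinitely often. So $(\pi,\lambda)$ satisfies the Keane Condition and is minimal and uniquely ergodic (see \cite[Sections 1.4 and 1.5]{Fic}).

The closure of $\Delta$ lies in the open simplex. Thus $|W\lambda|\asymp\|W\|$ for $\lambda\in\Delta$, uniformly in $W$, and $\lb$ is bounded away from zero. The Jacobian of $\hat W$ is $|W\lambda|^{-13}$. This gives \term{bounded distortion}: conditionally on any earlier letters, $\lambda_n$ has density bounded above and below. In particular,
\begin{equation}\label{eq.words}
\sum_{W\text{ of length }n}\|W\|^{-13}\le C,
\end{equation}
and the joint law of the past and $\lambda$ is comparable to the product of their laws.

Give $\tilde V$ the product of a fixed Lebesgue measure on $N$ and the Euclidean measure on $V$. For a bounded set $X\subset\{|\lambda|=1\}$, let $\vol_V(X)$ be the measure of $\{t\lambda:\lambda\in X\cap\tilde V,\ 0<t\le1\}$. If $X$ is a set of pairs $(\lambda,V)$, we apply $\vol_V$ to its slice. On
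$$\mathfrak F=\{(\lambda,V):V\in\LG,\ \lambda\in\Delta\cap\tilde V\}$$
we have a smooth measure and an arithmetic one,
$$m=\int\vol_V\,dV,\qquad M=\sum_{V\text{ rational}}Q(V)^{-5}\,\vol_V .$$
The orbit of $(\lambda,V)$ is $(\lambda_n,V_n)$, where $V_n=A_nV$. The inverse branch $(\lambda,V)\mapsto(\hat W\lambda,WV)$ multiplies $\vol_V$ by $q(W,V)|W\lambda|^{-9}$. It therefore has the \emph{same} Jacobian for $m$ and for $M$, namely
\begin{equation}\label{eq.jac}
J_W(\lambda,V)=q(W,V)^{-4}\,|W\lambda|^{-9}.
\end{equation}

\subsection{Lyapunov Exponents}\label{sec.lyap}

The matrices $A_n$ represent the Kontsevich--Zorich cocycle. Its exponents are $\theta_1\chi\ge\dots\ge\theta_8\chi$, where $\chi>0$, $\theta_1=1$ and $\theta_{9-i}=-\theta_i$. We use four known facts.
\begin{itemize}
\item The exponents are nonzero (Forni \cite{For}) and distinct (Avila and Viana \cite{AV}). Let $e_1,\dots,e_8$ be the Oseledets lines.
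\item We have $e_8=\RR\lb$. The line $e_1$ is spanned by the class of the suspension datum, so its law is absolutely continuous (Veech \cite{Ve82}).
\item The loops at $\pi$ generate a Zariski dense subgroup of $\Sp(H)$ (Guti\'errez-Romo \cite{GR}). So does $\mathfrak B$, because $\Theta_{\gamma_*}\Theta_\gamma$ is a word for every loop $\gamma$.
\item By the formula of Eskin, Kontsevich and Zorich \cite{EKZ} (see \cite[Section 6.14]{CM}),
\begin{equation}\label{eq.sum}
\Lambda=\theta_1+\dots+\theta_4=\frac{839}{377},\qquad\text{so}\qquad 2<\Lambda<\frac83 .
\end{equation}
\end{itemize}
Put $\beta=(\Lambda-2)\chi>0$. The flag $E$ with $E_i=e_1+\dots+e_i$ is a function of the past, and $E_i^\perp=E_{8-i}$. The flag $F$ with $F_i=e_i+\dots+e_8$ is a function of $\lambda$.

\begin{lem}\label{lem.zariski}
The law of $E$ is not carried by a proper subvariety of the symplectic flag variety. For each $L\in\LG$, almost surely $L\cap F_5=0$.
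\end{lem}

\begin{proof}
The support of the law of $E$ is mapped into itself by every $B^{-1}$, and that of $F_5$ by every $B$. So both supports are Zariski dense.

Suppose that $\PP(L\cap F_5\ne0)>0$. Martingale convergence and bounded distortion give words $W_n$ with $\PP(W_n^{-1}L\cap F_5\ne0)\to1$. A limit point of $W_n^{-1}L$ then meets $F_5$ almost surely. This contradicts Zariski density.
\end{proof}

For $L\in\LG$ and $\lb\notin L$, define the Lagrangian
$$V(L,\lambda)=\RR\lb+(L\cap\lb^\perp).$$
Then $A_nV(L,\lambda)=V(A_nL,\lambda_n)$. If $\lambda\in\Delta$ and $L\in\LG$ are independent and uniform, the law of $(\lambda,V(L,\lambda))$ is comparable to $m$, by $U(4)$-invariance.

\begin{lem}\label{lem.LD}
Let $\lambda\in\Delta$ have bounded density and let $L,L'\in\LG$. Outside an event of probability $Ce^{-cn}$,
$$q\big(A_n,V(L,\lambda)\big)\ge e^{\beta n/2}\quad\text{and}\quad \dist\big(V(A_nL,\lambda_n),V(A_nL',\lambda')\big)\le e^{-cn}$$
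for every $\lambda'$ with the same first $n$ letters as $\lambda_n$. The constants do not depend on $L$ or $L'$.
\end{lem}

\begin{proof}
Let $\omega_L$ be a unit $4$-vector of $L$, and let $u_k$ be the unit $4$-vector most expanded by $A_k$. Then $q(A_k,L)\ge\|\wedge^4A_k\|\,|\omega_L\cdot u_k|$. Up to sign, $u_k$ converges almost surely to the $4$-vector $u$ of the Euclidean complement of $F_5$. By Lemma \ref{lem.zariski} and compactness, $\sup_L\PP(|\omega_L\cdot u|<t)\to0$ as $t\to0$. Since $k^{-1}\log\|A_k\|$ is bounded in $L^2$, it follows that $k^{-1}\log q(A_k,L)\to\Lambda\chi$ in $L^1$, uniformly in $L$.

Fix a small $\delta>0$. We claim that, outside an event of probability $Ce^{-cn}$,
\begin{gather*}
q(A_n,L),\ q(A_n,L')\ge e^{(\Lambda\chi-\delta)n},\qquad \|A_n\|\le e^{(\chi+\delta)n},\\
\|\wedge^2(\wedge^4A_n)\|\le e^{(2\Lambda\chi-2\theta_4\chi+\delta)n}.
\end{gather*}
Cut time into blocks of a large length $k$. For any one of these quantities, let $Y_i\geq0$ be the absolute deviation of its logarithmic growth over block $i$ from $k$ times its limiting rate. Conditionally on the earlier blocks, $Y_i$ has mean at most $\delta k/4$ and a bounded exponential moment, by bounded distortion and Theorem \ref{thm.AGY}(3). So the conditional mean of $e^{tY_i}$ is at most $e^{t\delta k/2}$ for small $t$. Markov's inequality proves the claim. An incomplete last block is handled by the exponential moment.

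The claim gives $\dist(A_nL,A_nL')\le Ce^{-(2\theta_4\chi-3\delta)n}$. By bounded distortion we may also assume that $\dist(\lb_n,A_nL)\ge e^{-\delta n}$.

For $x=\lb/\|\lb\|$, a $4$-vector of $V(L,\lambda)$ is $x\wedge\iota_x\omega_L$, where $\iota_x$ is contraction with $\langle x,\cdot\rangle$. This expression is equivariant, linear in $\omega_L$ and quadratic in $x$. Its norm lies between $\dist(x,L)^2$ and $1$. Thus
$$q\big(A_n,V(L,\lambda)\big)\ge c\,q(A_n,L)\,\|A_n\|^{-2}e^{-2\delta n}\ge c\,e^{(\beta-5\delta)n}.$$
For the same reason, the distance in the statement is at most
$$Ce^{2\delta n}\big(\dist(A_nL,A_nL')+\|\lambda_n-\lambda'\|\big).$$
As $R$ is uniformly expanding, both assertions follow for small $\delta$.
\end{proof}

\section{Absolute Continuity of the Oseledets Lagrangian}\label{sec.ac}

Let $\bV=V(E_4,\lambda)=e_2+e_3+e_4+e_8$.

\begin{thm}\label{thm.ac}
The law of $(\lambda,\bV)$ is absolutely continuous with respect to $m$.
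\end{thm}

For a fixed past, $\bV$ is spread smoothly over a $4$-dimensional submanifold of $\LG$. We show that many of these submanifolds pass through a typical point, and in enough directions to apply the following theorem. In a Carnot group, \term{horizontal} refers to the left-invariant distribution given by the first layer. In $\RR^n$ every direction is horizontal.

\begin{thm}[\cite{AM,DR} for $\RR^n$; \cite{DMMPR} in general]\label{thm.rad}
Let $\eta$ be a finite Borel measure on a Carnot group. There is a Borel field $\mathcal T_\eta(x)$ of horizontal subspaces with the following properties.
\begin{enumerate}
\item Let $\eta_t$ be a measurable family of measures, each absolutely continuous on a smooth horizontal curve, with $\int\eta_t\,dt\ll\eta$. Then for almost every $t$ the curve is tangent to $\mathcal T_\eta$ at $\eta_t$-almost every point.
\item If $\mathcal T_\eta$ is the whole horizontal space $\eta$-almost everywhere, then $\eta$ is absolutely continuous with respect to Haar measure.
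\end{enumerate}
\end{thm}

Here $\mathcal T_\eta$ is the horizontal part of the decomposability bundle. Property (1) belongs to its definition, and (2) combines Theorems 1.1 and 1.2 of \cite{DMMPR}. By Fubini's theorem, (1) also holds for smooth horizontal submanifolds in place of curves.

\subsection{Dependence on Relative Periods}

\begin{lem}\label{lem.rel}
For $3\le k\le7$, the subspace $F_k(\lambda)$ is not almost everywhere equal to a function of the line $\RR\lb$.
\end{lem}

\begin{proof}
Let $\mathcal M$ be the space of unit area surfaces in the stratum, together with a symplectic identification of their integral cohomology with $H_\ZZ$. The period map sends $\mathcal M$ to
$$X=\{(a,b)\in H^2:\langle a,b\rangle=1\}.$$
The subspace $F_k$ is defined almost everywhere on $\mathcal M$. It is constant along Teichm\"uller geodesics and equivariant under $\Gamma=\Sp(H_\ZZ)$, and it satisfies $\RR a\subsetneq F_k\subsetneq a^\perp$.

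Suppose that the lemma fails. The suspensions over the cone on $\Delta$ form an open set $\mathcal O$. On $\mathcal O$, up to null sets, $F_k$ is locally constant along the fibers of the period map. The real and imaginary relative periods are local coordinates on these fibers. A real relative displacement shrinks under the backward flow, and an imaginary one under the forward flow. Almost every orbit returns to a compact part of $\mathcal O/\Gamma$ at arbitrarily large positive and negative times. By Fubini's theorem, $F_k$ is therefore locally constant along fibers, up to null sets, in every period chart.

Calsamiglia, Deroin and Francaviglia \cite{CDF} prove that the fiber over a non-discrete period in the homologically marked Hodge bundle is connected. The forms with a multiple zero make up a proper analytic subset of it, so the fiber in $\mathcal M$ is connected too. Hence $F_k=f(a,b)$ for a measurable $\Gamma$-equivariant function $f$, defined almost everywhere on $X$.

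Fix $x_0=(a_0,b_0)\in X$. Its stabilizer is $G_0\cong\Sp(6,\RR)$. The map $\Gamma g\mapsto g^{-1}f(gx_0)$ pushes the Haar probability measure of $\Gamma\backslash\Sp(H)$ to a $G_0$-invariant probability measure on the proper nonzero subspaces of $a_0^\perp/\RR a_0$. By Furstenberg's lemma \cite{Fur}, this measure is carried by $G_0$-invariant subspaces. There are none.
\end{proof}

\subsection{An Entropy Inequality}

\begin{lem}\label{lem.entropy}
For $1\le j\le4$, the subspace $E_j$ is not almost surely equal to a function of $\bV$.
\end{lem}

\begin{proof}
Suppose that it is. Write $I(\cdot\,;\cdot\mid\cdot)$ for conditional mutual information. The letters have finite entropy, by Theorem \ref{thm.AGY}(3). Let $W_n=(B_{-n},\dots,B_{-1})$, and let $G_n=(B_{-n}\cdots B_{-1})^{-1}$ be the cocycle from time $-n$ to time $0$. Let $Y$ be $e_1$ or $\bV$, and let $Z$ be $\bV$ or trivial. Put
$$i(Y\mid Z)=I(B_{-1};Y\mid\lambda,Z).$$
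The triple $(W_k,\lambda,Z)$ and the value of $(\lambda,Z)$ at time $-k$ determine each other. So the chain rule and stationarity give
\begin{equation}\label{eq.chain}
I(W_n;Y\mid\lambda,Z)=n\,i(Y\mid Z),\qquad i(e_1)\le i(\bV)+i(e_1\mid\bV).
\end{equation}

\emph{A lower bound.} The Jacobian of $G_n^{-1}$ on the projective space of $H$, at a unit vector $x$, is $\|G_n^{-1}x\|^{-8}$. Fix $\delta>0$. The set $O_n$ where this Jacobian exceeds $e^{(8\chi-\delta)n}$ depends only on $W_n$, and its normalized volume is at most $e^{-(8\chi-\delta)n}$. It contains $e_1$ with probability tending to $1$.

Given $\lambda$, the line $e_1$ has a density. Consider the event that $e_1\in O_n$ and that this density is at most $t$ at $e_1$. Its probability is close to $1$ for large $t$ and $n$. If $W_n$ and $e_1$ were independent given $\lambda$, its probability would be at most $te^{-(8\chi-\delta)n}$. The data processing inequality and \eqref{eq.chain} give
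\begin{equation}\label{eq.lower}
i(e_1)\ge8\chi .
\end{equation}

\emph{Two upper bounds.} Take $Y=\bV$ with $Z$ trivial, or $Y=e_1$ with $Z=\bV$. Then $Y$ lies in a compact homogeneous space determined by $(\lambda,Z)$. In the first case this is the space of Lagrangians of $\lb^\perp/\RR\lb$. In the second, by our assumption, it is the projective space of $E_j$.

Choose a point uniformly in the corresponding space at time $-n$, and let $Y^{(n)}$ be its image under $G_n$. Since the exponents are distinct, $Y^{(n)}\to Y$ in probability. Given $(W_n,\lambda,Z)$, the density of $Y^{(n)}$ with respect to normalized volume is at most
$$D_n=\|\wedge^3G_n'\|^4\qquad\text{or}\qquad D_n=\frac{\|G_n|_{E_j}\|^j}{|\det G_n|_{E_j}|},$$
respectively. Here $G'_n$ is the map induced between the spaces $\lb^\perp/\RR\lb$. Hence
$$\sum_{k=1}^n I(B_{-1};Y^{(k)}\mid\lambda,Z)=I(W_n;Y^{(n)}\mid\lambda,Z)\le\EE\log D_n ,$$
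where the equality is again the chain rule. Mutual information is lower semicontinuous, so $i(Y\mid Z)\le\lim n^{-1}\EE\log D_n$. That is,
$$i(\bV)\le4(\Lambda-1)\chi,\qquad i(e_1\mid\bV)\le\sum_{k\le j}(1-\theta_k)\chi\le(4-\Lambda)\chi .$$
With \eqref{eq.chain} and \eqref{eq.lower} this gives $8\le3\Lambda$, contrary to \eqref{eq.sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.ac}}

Given the past, the law of $\lambda$ is equivalent to Lebesgue measure. The map $\lambda\mapsto V(E_4,\lambda)$ has constant rank, and its fiber over a value $V$ is $\Delta\cap\tilde V$ minus a hyperplane. So, given the past and $\bV$, the law of $\lambda$ is equivalent to $\vol_\bV$ on $\Delta$. This has two consequences. First, it is enough to show that $\bV$ has an absolutely continuous law on $\LG$. Second, the law of the past given $(\lambda,\bV)$ is equivalent to its law given $\bV$.

Let $\SSS\subset H$ be the linear span of the support of the law of $e_1$ given $\bV$. It is a function of $\bV$. By the second consequence, it is the smallest subspace that is a function of $(\lambda,\bV)$ and contains $e_1$ almost surely.

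\begin{claim}\label{cl.S}
$\SSS=K^\perp$, where $K=E_k\cap\lb^\perp$ for some constant $k\in\{1,2,3,4\}$.
\end{claim}

\begin{proof}
Let $\SSS_1$ be the value of $\SSS$ at time $1$. The subspace $B_0\SSS_1$ is a function of $(\lambda,\bV)$ and contains $e_1$, so it contains $\SSS$. By stationarity the two are equal. An invariant subspace is a sum of Oseledets lines. Thus, for a constant set $J\ni1$,
$$\SSS=e_J(E,F):=\bigoplus_{i\in J}E_i\cap F_i .$$

Suppose that $j\notin J$ and $j+1\in J$ for some $2\le j\le6$. Now $\SSS$ is a function of $\bV$, hence of $E$ and $\RR\lb$. Take a typical pair $\lambda,\lambda'$ with the same line $\RR\lb$, and let $F,F'$ be their flags. Then $e_J(E,F)=e_J(E,F')$ for almost every $E$. By Lemma \ref{lem.zariski}, this holds for every symplectic flag $E$ transverse to $F$ and $F'$.

Let $\mathcal X$ be the Zariski closure of this family of subspaces. Its stabilizer $P\subset\Sp(H)$ contains the Borel subgroups that fix $F$ and $F'$. Every member of $\mathcal X$ meets $F_{j+1}$ in dimension at least $\#\{i\in J:i>j\}$. The simple reflection that exchanges $e_j$ and $e_{j+1}$ takes $e_J$ to a subspace without this property, so it is not in $P$. A subgroup containing a Borel subgroup is generated by it and by simple reflections, and the other simple reflections preserve $F_{j+1}$. So $P$ preserves $F_{j+1}$. In particular the stabilizer of $F'$ does, and $F'_{j+1}=F_{j+1}$. This contradicts Lemma \ref{lem.rel}.

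Therefore $\SSS=E_i$ or $\SSS=E_i+e_8$, with $1\le i\le7$. In the first case both $E_i$ and $E_{8-i}=E_i^\perp$ are functions of $\bV$, which contradicts Lemma \ref{lem.entropy}. So $\lb\in\SSS$. Since $\lambda$ is spread over an open subset of $\Delta_\bV$ while $\SSS$ stays fixed, $\bV\subset\SSS$. Thus $i\ge4$, and the claim holds with $k=8-i$.
\end{proof}

We now apply Theorem \ref{thm.rad} twice.

\emph{The law of $K$ is absolutely continuous.} We may assume $k\ge2$. The Grassmannian of isotropic subspaces of dimension $k-1\le3$ is covered by finitely many big cells. Each is a Carnot group of step two, with horizontal space $\mathrm{Hom}(K,K^\perp/K)$ at $K$. Let $\eta$ be the law of $K$ in such a cell.

Given the past, $K$ is absolutely continuous on the manifold of hyperplanes of $E_k$. This manifold is horizontal, with tangent space $K^*\otimes e_1$. So the subspace
$$\{x\in K^\perp:K^*\otimes x\subset\mathcal T_\eta(K)\}$$
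contains $e_1$ almost surely. It is a function of $\bV$, because $K=\SSS^\perp$ is. Hence it contains $\SSS=K^\perp$, and Theorem \ref{thm.rad}(2) applies.

\emph{Given $K$, the law of $\bV/K$ is absolutely continuous among the Lagrangians of $K^\perp/K$.} Condition also on the past. The direction of $\lb$ in $K^\perp/K$ is then absolutely continuous. So $\bV/K$ is absolutely continuous on the manifold of Lagrangians that meet $E_4/K$ in codimension one.

The tangent space to the Lagrangian Grassmannian at $\bV/K$ is the space of quadratic forms on $\bV/K$. The tangent space to our submanifold consists of the forms that vanish on $(\bV\cap E_4)/K$. These are the multiples of the linear form $\langle e_1,\cdot\rangle$. Given $\bV$, the lines $e_1$ span $K^\perp$, so these linear forms span $(\bV/K)^*$. Their multiples then span all quadratic forms. Theorem \ref{thm.rad}, in Euclidean charts, applies to almost every conditional law.

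It follows that $(K,\bV)$ is absolutely continuous on the manifold of flags $K\subset V$. Hence $\bV$ is absolutely continuous on $\LG$. \qed

\section{Regular Pairs}\label{sec.regular}

In this section we follow a rational Lagrangian for a time proportional to the logarithm of its height. A small parameter $\eps$ will appear. It is important that constants without the subscript $\eps$ do not depend on it.

\subsection{A Penalty Function}

The next lemma is our only use of Theorem \ref{thm.ac}. The function $\psi$ bounds the logarithm of the factor by which $n$ steps can increase a density.

\begin{lem}\label{lem.psi}
For every $\eps>0$ there are $n\geq1$ and a function $\psi(W,V)\ge0$, defined for words $W$ of length $n$ and $V\in\LG$, such that:
\begin{enumerate}
\item $\sum_WJ_W(\lambda,V)e^{-\psi(W,V)}\le1$ for every $(\lambda,V)\in\mathfrak F$;
\item $\psi(W,V)\le29\log\|W\|+C_0$, and $\psi(W,\cdot)$ is $C_\eps$-Lipschitz for all $W$;
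\item $\EE\,\psi(B_0\cdots B_{n-1},A_n\bV)\le\eps n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq.jac}, $J_W\le C\|W\|^{16}$. By \eqref{eq.words} we can choose $C_0$, independent of $n$, so that $\psi_0(W)=29\log\|W\|+C_0$ satisfies $\sum_WJ_We^{-\psi_0(W)}\le1/2$.

Let $\mathcal W$ be a finite set of words of length $n$ with total probability at least $1-1/n$. Put
$$u(V)=\sum_{W\in\mathcal W}q(W,V)^{-4}\sup_{\lambda\in\Delta}|W\lambda|^{-9}.$$
Define $\psi=\min\{\psi_0,\log(2+2u)\}$ for $W\in\mathcal W$, and $\psi=\psi_0$ otherwise. Then (1) and (2) hold.

The inverse branches have disjoint images, so $\int u\,dm\le C$. Thus the set $\{u>e^{\eps n/2}\}$ has $m$-measure at most $Ce^{-\eps n/2}$. By Theorem \ref{thm.ac}, the probability that $u(A_n\bV)>e^{\eps n/2}$ tends to zero. Since $\psi_0/n$ is bounded in $L^2$, we get $\EE\psi\le\eps n/2+o(n)$. This proves (3) for large $n$.
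\end{proof}

Fix $\eps$, $n$ and $\psi$. For multiples $a\le b$ of $n$, the \term{penalty} of $(\lambda,V)$ on $[a,b]$ is
$$\Psi[a,b]=\sum_{a\le j<b,\ n\mid j}\psi(B_j\cdots B_{j+n-1},V_{j+n}).$$

\begin{lem}\label{lem.var}
For the pair $(\lambda,\bV)$ and every multiple $\ell$ of $n$,
$$\PP\big(\Psi[\ell,3\ell]>3\eps\ell\big)\le C_\eps/\ell .$$
\end{lem}

\begin{proof}
By Lemma \ref{lem.LD} and Lemma \ref{lem.psi}(2), the term with index $j$ is within $C_\eps e^{-cr}$, in $L^2$, of a function of the letters with indices in $[j-r,j+n+r]$. By the spectral gap, the correlation between functions of two separated groups of letters decays exponentially with the separation. So the covariances of the terms are summable, and $\Psi[\ell,3\ell]$ has variance at most $C_\eps\ell$. Its mean is at most $2\eps\ell$. Apply Chebyshev's inequality.
\end{proof}

\subsection{Averages over Lagrangians}

\begin{lem}\label{lem.radon}
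Let $f:\Delta\to[-1,1]$ be a Borel function and let $0<\kappa<1$. Suppose that $|\int_\Delta f\varphi\,d\lambda|\le\kappa\|\varphi\|_{\mathrm{Lip}}$ for all Lipschitz $\varphi$. Then
$$\int_\LG\Big|\int f\,d\vol_V\Big|\,dV\le C\kappa^c .$$
\end{lem}

\begin{proof}
Extend $f$ to the cone $\{t\lambda:\lambda\in\Delta,\ 0<t\le1\}$ so that it is constant on rays. Integrate it along $N$, and then along the rays of $H$ with weight $t^3\,dt$. The result is a bounded function $g$ on the unit sphere $S^7\subset H$, and $\int f\,d\vol_V$ is a constant times the average $g_V$ of $g$ over $V\cap S^7$. Moreover,
$$\Big|\int_{S^7}g\varphi\Big|=C\Big|\int_\Delta f(\lambda)\,\varphi(\lb/\|\lb\|)\,\|\lb\|^{-4}\,d\lambda\Big|\le C\kappa\|\varphi\|_{\mathrm{Lip}} .$$

The space $L^2(S^7)$ is the sum of the pairwise inequivalent irreducible $U(4)$-modules of spherical harmonics of bidegree $(p,p')$. The form $\int|g_V|^2dV$ is invariant, so it is diagonal in this decomposition. Consider one module, of dimension $d\ge p+p'+1$. Let $\phi$ be its zonal function, regarded as a function of the Hermitian product $z$ of two unit vectors and normalized by $\phi(1)=1$. Then $|\phi|\le1$, and $|\phi(z)|$ depends only on $r=|z|$.

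For two independent points of $S^7$, the mean of $|\phi|^2$ is $1/d$, and $r$ has density $6r(1-r^2)^2$. The eigenvalue of our form is the mean of $\phi$ for two independent points of $V\cap S^7$, and there $r$ has density $\frac4\pi(1-r^2)^{1/2}$. Comparing the two densities on $[\delta,1-\delta]$ bounds the eigenvalue by $C\delta+C(\delta^{3/2}d)^{-1/2}$. So it is at most $Cd^{-1/4}$.

A polynomial of degree at most $k$ on $S^7$ has Lipschitz norm at most $Ck^C$ times its $L^2$ norm. So the projection of $g$ to these polynomials has norm at most $C\kappa k^C$. Hence
$$\int|g_V|^2\,dV\le C\kappa^2k^{2C}+Ck^{-1/4}.$$
Take $k$ to be a small power of $1/\kappa$.
\end{proof}

\subsection{Most Rational Pairs are Regular}

By Theorem \ref{thm.AGY}(3) and bounded distortion, we can fix $D$ so that $\sum_{j<4\ell}\log\|B_j\|>D\ell$ has probability at most $Ce^{-\ell}$.

\begin{defn}
Let $\ell$ be a multiple of $n$. A pair $(\lambda,V)\in\mathfrak F$ is \term{$\ell$-regular} if
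\begin{enumerate}
\item[(R1)] $\lambda$ has at least $4\ell$ letters, and $\sum_{j<4\ell}\log\|B_j\|\le D\ell$;
\item[(R2)] $q(A_\ell,V)\ge e^{\beta\ell/3}$;
\item[(R3)] $\Psi[2\ell,4\ell]\le5\eps\ell$.
\end{enumerate}
Let $\Irr_\ell$ be the set of pairs that are not $\ell$-regular.
\end{defn}

Note that $\Irr_\ell$ includes the pairs for which induction stops, or fails to return to $\Delta$, within $4\ell$ letters.

\begin{prop}\label{prop.regular}
There are constants $c_1,C_1>0$, independent of $\eps$, with the following property. For every multiple $\ell$ of $n$ that is large in terms of $\eps$, there is a function $\err_\ell\ge0$ on $\LG$ such that
$$\vol_V(\Irr_\ell)\le\frac{C_\eps}{\ell}\,\vol_V(\Delta)+\err_\ell(V)\qquad\text{for every }V\in\LG,$$
and, for all $Q\ge e^{C_1\ell}$,
$$\sum_{Q\le Q(V)\le2Q}Q(V)^{-5}\,\err_\ell(V)\le Ce^{-c_1\ell}.$$
\end{prop}

\begin{proof}
Call a pair \term{strongly regular} if it satisfies (R1), satisfies (R2) with $\beta/2$ in place of $\beta/3$, and satisfies (R3) with $4\eps$ in place of $5\eps$. Let $\Irr_\ell'$ be the set of all other pairs.

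\emph{Real Lagrangians.} Let $\mathcal D$ be the set of $\lambda\in\Delta$ for which the event in Lemma \ref{lem.var} has conditional probability at least $1/2$. Then $\PP(\mathcal D)\le C_\eps/\ell$. We claim that
$$\mathcal E=\{(\lambda,V)\in\Irr'_\ell:\lambda\notin R^{-\ell}\mathcal D\}\qquad\text{has}\qquad m(\mathcal E)\le Ce^{-c\ell}.$$
Realize $m$, up to a bounded density, by $V=V(L,\lambda)$. The first two conditions of strong regularity fail with probability at most $Ce^{-c\ell}$, by the choice of $D$ and Lemma \ref{lem.LD}.

For the third condition, attach a new past to $\lambda_\ell$, drawn from the conditional law of the past under $\PP$. Let $\bV'_j$, $j\geq\ell$, be the resulting Oseledets Lagrangians. Given $L$, the first $\ell$ letters and the new past, $\lambda_\ell$ has bounded density. By Lemma \ref{lem.LD}, outside an event of probability $Ce^{-c\ell}$ we have $\dist(V_j,\bV'_j)\le e^{-c\ell}$ for all $2\ell\le j\le4\ell$. The two penalties on $[2\ell,4\ell]$ then differ by less than $\eps\ell$. If $\lambda_\ell\notin\mathcal D$, the penalty computed with $\bV'$ is at most $3\eps\ell$ with conditional probability at least $1/2$. This proves the claim.

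By the spectral gap, the function $f=\mathbf 1_{R^{-\ell}\mathcal D}-\PP(\mathcal D)$ satisfies the hypothesis of Lemma \ref{lem.radon} with $\kappa=Ce^{-c\ell}$, whatever the set $\mathcal D$ is. Therefore
\begin{equation}\label{eq.real}
\vol_V(\Irr'_\ell)\le\frac{C_\eps}\ell\vol_V(\Delta)+h(V),\qquad\int h\,dV\le Ce^{-c\ell},
\end{equation}
where $h(V)=|\int f\,d\vol_V|+\vol_V(\mathcal E)$.

\emph{Rational Lagrangians.} Let $\rho=e^{-C'\ell}$, with $C'$ large in terms of $D$. By \eqref{eq.words}, at most $Ce^{13D\ell}$ words $W$ of length $4\ell$ are allowed by (R1). Let $\mathcal N$ be the $C\rho$-neighborhood of the boundaries of $\Delta$ and of these simplices $\hat W\Delta$. Then
$$\int\vol_V(\mathcal N)\,dV\le C\,\Leb(\mathcal N)\le Ce^{-\ell}.$$

Let $\dist(V,V')\le\rho$. There is a linear isomorphism $\tilde V\to\tilde V'$ within $C\rho$ of the identity. After normalization it gives a map $\lambda\mapsto\lambda'$ that moves points by at most $C\rho$ and changes volumes by a factor of at most $2$.

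Suppose that $\lambda\in\Delta$ and $\lambda'\notin\mathcal N$. Then $\lambda'\in\Delta$. If $(\lambda',V')$ is strongly regular, then $\lambda$ and $\lambda'$ share their first $4\ell$ letters. So $\dist(V_j,V'_j)$ for $j\leq4\ell$, and also $|\log q(A_\ell,V)-\log q(A_\ell,V')|$, are at most $\rho e^{CD\ell}\le e^{-\ell}$. Thus $(\lambda,V)$ is $\ell$-regular. We obtain
$$\vol_V(\Irr_\ell)\le2\vol_{V'}(\Irr'_\ell)+2\vol_{V'}(\mathcal N),$$
and in the same way $\vol_{V'}(\Delta)\le2\vol_V(\Delta)+\vol_{V'}(\mathcal N)$.

Let $\err_\ell(V)$ be a suitable constant times the average of $h(V')+\vol_{V'}(\mathcal N)$ over the $\rho$-ball about $V$. By \eqref{eq.real}, the first assertion holds. Let $C_1=C'/c_0$. If $Q\ge e^{C_1\ell}$, Lemma \ref{lem.count} shows that each $V'$ is within $\rho$ of at most $CQ^5\rho^{10}$ rational Lagrangians of height at most $2Q$. The second assertion follows by integrating over $V'$.
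\end{proof}

\section{Minimal Maps in Lagrangian Families}\label{sec.main}

\subsection{A First Example}

The construction in \cite{Fic} gives the self-inverse permutation
$$\pi=(13,4,3,2,5,8,7,6,9,12,11,10,1)$$
for our stratum. The equations
$$\lambda_1=\lambda_{13},\qquad\lambda_2=\lambda_4,\qquad\lambda_6=\lambda_8,\qquad\lambda_{10}=\lambda_{12}$$
define a $9$-dimensional isotropic subspace, and hence a rational Lagrangian family. Every map in it is an involution, so none is minimal. Thus some rational Lagrangians must be excluded. The theorem below shows that, for the same permutation, most Lagrangian systems of four integer equations behave in the opposite way.

\subsection{Main Result}

\begin{thm}\label{thm.main}
Let $\pi$ be a permutation on $13$ letters whose suspensions lie in $\mathcal H(1,1,1,1,1,1)$, and let $\delta>0$. Consider the rational Lagrangians $V$ of height at most $Q$ with $\Delta_V\ne\emptyset$. For a proportion of them that tends to $1$ as $Q\to\infty$, the set
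$$\{\lambda\in\Delta_V:(\pi,\lambda)\text{ is minimal and uniquely ergodic}\}$$
occupies at least $1-\delta$ of the volume of $\Delta_V$.
\end{thm}

We first work inside $\Delta$.

\begin{prop}\label{prop.main}
For large $Q$,
$$\sum_{Q\le Q(V)\le2Q}Q(V)^{-5}\,\vol_V(\Delta\setminus\Delta_\infty)\le\frac C{\log Q}.$$
\end{prop}

\begin{proof}
Let $M_0$ be the restriction of $M$ to heights in $[Q,2Q]$. Its mass is bounded, by Lemma \ref{lem.count}.

\emph{The times.} Put
$$c_2=\min\{1,\beta/3\},\qquad c_3=\min\{1/4,\,c_2/C_1\},\qquad\eps=c_1c_3/24 .$$
This is legitimate because $c_1$ and $C_1$ do not depend on $\eps$. Take $n$ and $\psi$ from Lemma \ref{lem.psi}, and choose $k\geq1$ with $(29D+2C_0)2^{-k}\le\eps$. From now on constants may depend on these choices.

Let $s_0=0$. For $i\ge0$ let $\tau_i=\log Q+s_i$, let $\ell_i$ be the largest multiple of $2^kn$ that does not exceed $c_3\tau_i$, and let $s_{i+1}=s_i+\ell_i$. For $-k\le i<0$ let $s_i=0$ and $\ell_i=2^i\ell_0$. If $Q$ is large and $i\geq0$, then $\ell_i\ge c_3\tau_i/2$ and $\ell_{i+1}\le\frac32\ell_i$. So the intervals $[s_i+2\ell_i,s_i+4\ell_i]$, $i\ge-k$, follow one another without gaps. Also $\tau_i$ grows geometrically, so
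\begin{equation}\label{eq.summable}
\sum_{i\ge-k}\frac1{\ell_i}\le\frac C{\log Q}.
\end{equation}

Say that $(\lambda,V)$ \term{passes stage $i$} if $(\lambda_{s_i},V_{s_i})$ is defined and $\ell_i$-regular. A pair that passes every stage has $\lambda\in\Delta_\infty$. By \eqref{eq.summable}, it suffices to show that the pairs that first fail at stage $i$ have $M_0$-measure at most $C/\ell_i$. For $i\le0$ this is immediate from Proposition \ref{prop.regular}. Let $i\ge1$, and write $s=s_i$, $\ell=\ell_i$ and $\tau=\tau_i$.

\emph{Consequences of the earlier stages.} Suppose that a pair passes all stages before $i$. By (R2) and (R1),
\begin{equation}\label{eq.height}
e^{C_1\ell}\le e^{c_2\tau}\le Q(V_s)\le e^{C\ell}.
\end{equation}
By (R1) at stage $-k$ and Lemma \ref{lem.psi}(2), $\Psi[0,2\ell_{-k}]\le\eps\ell_0$. Add the bounds (R3) from the earlier stages. Since $\psi\geq0$, we get
\begin{equation}\label{eq.penalty}
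\Psi[0,s]\le\eps\ell_0+5\eps(\ell_0+s)\le6\eps\tau\le c_1\ell/2 .
\end{equation}
Let $\mathcal G$ be the set of pairs that have $s$ letters and satisfy \eqref{eq.height} and \eqref{eq.penalty}. Membership in $\mathcal G$ depends only on $V$ and on the first $s$ letters of $\lambda$.

\emph{Failure at stage $i$.} Fix $V$ and the word $W$ formed by the first $s$ letters. By \eqref{eq.jac}, $J_W(\cdot,V_s)$ is constant on $\Delta\cap\tilde V_s$ up to a bounded factor. So, by Proposition \ref{prop.regular}, the proportion of these pairs that fail stage $i$ is at most
$$C\,\frac{\vol_{V_s}(\Irr_\ell)}{\vol_{V_s}(\Delta)}\le\frac C\ell+C\,\frac{\err_\ell(V_s)}{\vol_{V_s}(\Delta)} .$$

Jacobians multiply along words. Applying Lemma \ref{lem.psi}(1) once for each block of length $n$, we see that the image of $e^{-\Psi[0,s]}M_0$ under $(\lambda,V)\mapsto(\lambda_s,V_s)$ is at most $M$. With \eqref{eq.penalty} this gives
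$$\int_{\mathcal G}\frac{\err_\ell(V_s)}{\vol_{V_s}(\Delta)}\,dM_0\le e^{c_1\ell/2}\sum_{e^{C_1\ell}\le Q(V)\le e^{C\ell}}Q(V)^{-5}\,\err_\ell(V)\le C\ell e^{-c_1\ell/2}.$$
In the last step we applied Proposition \ref{prop.regular} to each of $O(\ell)$ dyadic ranges of heights. So the pairs in $\mathcal G$ that fail stage $i$ have measure at most $C/\ell$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\mathcal Z$ be the set of $\lambda\in\Delta_\AAA$ for which $(\pi,\lambda)$ is not both minimal and uniquely ergodic. We claim that
\begin{equation}\label{eq.total}
\sum_{Q(V)\le Q}\vol_V(\mathcal Z)=o(Q^5).
\end{equation}
For $\mathcal Z\cap\Delta$ this follows by summing Proposition \ref{prop.main} over dyadic ranges. For a fixed loop $\gamma$ at $\pi$, the matrix $\Theta_\gamma$ permutes the rational Lagrangians and changes heights and volumes by bounded factors. Also $\hat\Theta_\gamma\Delta_\infty$ is disjoint from $\mathcal Z$. So the same estimate holds for $\mathcal Z\cap\hat\Theta_\gamma\Delta$.

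Almost every Rauzy Path contains $\gamma_*$ \cite{Ve82}. Hence finitely many simplices $\hat\Theta_\gamma\Delta$ cover $\Delta_\AAA$ except for a polyhedral set $X$ of arbitrarily small volume. Compare each rational $V$ with nearby real Lagrangians, as in the proof of Proposition \ref{prop.regular}. This gives
$$\limsup_{Q\to\infty}Q^{-5}\sum_{Q(V)\le Q}\vol_V(X)\le C\,\Leb(X),$$
and \eqref{eq.total} follows.

The set $\mathcal U=\{V\in\LG:\Delta_V\ne\emptyset\}$ is nonempty, open and semialgebraic, so its boundary has measure zero. By Lemma \ref{lem.count} it contains at least $cQ^5$ rational Lagrangians of height at most $Q$, and all but an arbitrarily small proportion of them lie in a fixed compact subset of $\mathcal U$. On such a subset $\vol_V(\Delta_\AAA)$ is bounded below. The theorem now follows from \eqref{eq.total} and Markov's inequality.
\end{proof}

\begin{rem}
Both inequalities in \eqref{eq.sum} were used. The bound $\Lambda>2$ makes heights grow, and the bound $\Lambda<8/3$ gives Lemma \ref{lem.entropy}. We expect the conclusion of Theorem \ref{thm.main} to hold in every principal stratum of genus at least four, but the argument given here does not prove this.
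\end{rem}

\end{document}
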